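# How short can the XORs be? Optimal sparse hashing for approximate counting and isolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hashing-based model counters add XOR constraints to a formula and call a SAT oracle. We determine how many calls are needed when each XOR may contain at most $w$ of the $n$ variables. Up to polynomial factors the answer is $2^{\Theta(n/w)}$. The previous upper bound was $2^{O(n\log^2 w/w)}$, and our lower bound holds for all adaptive algorithms, even if they add arbitrary clauses of width $w$. The same construction gives an optimal isolation lemma for $w$-CNFs, improving the 2003 lemma of Calabro, Impagliazzo, Kabanets and Paturi. We also determine the trade-off between width, number of calls and number of solutions. In particular, no black-box counter can work efficiently at the density conjectured by Meel and Akshay.

## 1. Introduction

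SAT solvers slow down as XOR constraints get longer. A long line of work therefore asks how short the XORs in a model counter can be without losing its guarantees [GHSS, ZCSE, AD, AT, MA]. We answer this question for all counters that access the formula by adding constraints and testing satisfiability.

**The model.** Let $S\subseteq\{0,1\}^n$ be the solution set of a formula, or its projection onto $n$ variables. A *query* is a set $C\subseteq\{0,1\}^n$, and the oracle says whether $S\cap C\ne\emptyset$.

- In a *$w$-XOR query*, $C$ is defined by affine equations over $\mathbb F_2$, each with at most $w$ variables.
- In a *$w$-CNF query*, $C$ is defined by any number of clauses of width at most $w$.

Every $w$-XOR query is a $w$-CNF query. By fixing variables one at a time, one can list up to $B$ elements of $S\cap C$ with $O(nB)$ queries. So the model includes counters that enumerate small cells, such as ApproxMC.

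Throughout, $2\le w\le n$, $0<\varepsilon\le 1/2$, and $\log$ is binary. All implicit constants are absolute. Algorithms are randomized, may be adaptive, and must succeed with probability at least $2/3$.

### Previous results

- Dense XORs, of width about $n/2$, give approximate counting with polynomially many queries and isolation with probability $\Omega(1/n)$ [St, VV].
- Calabro, Impagliazzo, Kabanets and Paturi [CIKP] isolate a solution using width-$w$ constraints with probability $2^{-O(n\log^2w/w)}$. Dell and Lapinskas [DL] extend this to approximate counting with overhead $2^{O(n\log^2w/w)}$, and they raise the question of improving it. To my knowledge these were the best bounds for arbitrary $S$.
- For sets of size about $2^m$, Bogdanov and Guo [BG] show that width $O(\frac nm\log\frac{2n}m\log m)$ suffices for hashing. For $n^{0.99}\le m\le n/6$ they prove a matching lower bound for hash functions with nearly uniform output. That bound does not cover algorithms that combine many imperfect hash functions or choose them adaptively.
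- Logarithmic width suffices when $m=\Omega(n)$; see also [ZCSE, AD]. Meel and Akshay [MA] give row $i$ of the hash matrix density $O(\log i/i)$. They prove concentration once the number of rows exceeds a threshold depending on $n$, and conjecture that the threshold can be removed.

### New results

**Theorem 1 (counting).**

(a) For every $S$, one can estimate $|S|$ within a factor $1\pm\varepsilon$ using $2^{O(n/w)}\operatorname{poly}(n/\varepsilon)$ time and $w$-XOR queries. Within the same bounds one can sample from a nonempty $S$ at total variation distance at most $\varepsilon$ from uniform.

(b) Every algorithm using $w$-CNF queries needs $2^{\Omega(n/w)}/O(n)$ queries, even to estimate $|S|$ within a factor $2^{cn/w}$ for a small constant $c>0$.

Thus polynomially many queries suffice for all $S$ if and only if $w=\Omega(n/\log n)$.

**Theorem 2 (isolation).** One can sample in polynomial time a system of XORs of width at most $w$ such that, for every nonempty $S$, exactly one element of $S$ satisfies the system with probability at least $2^{-O(n/w)}/n$. No distribution on $w$-CNFs achieves probability greater than $2^{-\lfloor n/(14w)\rfloor}$ for every nonempty $S$.

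The third theorem takes the number of solutions into account. For $1\le m\le n$ put
$$L=\log\frac{2n}{m},\qquad r=\frac mL,\qquad \Lambda=\min\Big\{m,\frac nw\Big\}.$$

**Theorem 3 (the full trade-off).** There are constants $c_1,c_2>0$ such that the following hold.

(a) Let $m=\max\{1,\lceil\log|S|\rceil\}$. With probability at least $2/3$, an algorithm that is not told $m$ estimates $|S|$ within $1\pm\varepsilon$, using a number $Q$ of $w$-XOR queries with
$$\log Q\le O\big(\Lambda e^{-c_1wr/n}\big)+O(\log(n/\varepsilon)).$$

(b) Let $m\le n/4$, and suppose we are promised that $2^{m-3}\le|S|\le2^m$. Estimating $|S|$ within $1\pm\frac1{10}$ requires a number $Q$ of $w$-XOR queries with
$$\log Q\ge\Omega\big(\Lambda e^{-c_2wr/n}\big)-O(\log n).$$
This holds even if each query may also contain $m/2$ XORs of unrestricted width.

(c) For the same problem with $w$-CNF queries, $\log Q\ge\Omega(\Lambda e^{-c_2wm/n})-O(\log n)$.

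**Corollary 4.** For $\log^3n\le m\le n/4$, the least XOR width that permits polynomially many queries is
$$\Theta\Big(\frac nm\,\log\frac nm\,\log m\Big).$$
At a sufficiently small constant fraction of this width, $2^{\Omega(\sqrt m)}$ queries are necessary.

*Proof.* Put $w=a(n/r)\log m$. For a large constant $a$, we have $\Lambda e^{-c_1wr/n}\le1$. For a small constant $a$, use $r\ge m^{2/3}/2$ and $\Lambda\ge r/\log m$. These give $\Lambda e^{-c_2wr/n}=\Omega(\sqrt m)$, which dominates $\log n$. ∎

**The Meel–Akshay conjecture.** With constants independent of $n$, the conjecture would make the counter of [MA] succeed on every $S$ with polynomially many queries. Take $m=\lceil\sqrt n\rceil$. With high probability, all rows after the first $m/2$ have width $O(\sqrt n\log n)$. Theorem 3(b) requires width $\Omega(\sqrt n\log^2n)$. So the conjecture is false, and changing the counting algorithm does not help. For a single hash function, an obstruction of this kind is already present in [BG].

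**The main idea.** Split the variables into $O(n/w)$ blocks. For each $x\in S$, the chain rule distributes $\log|S|$ bits of information among the blocks. A hash function works for a typical $x$ if it spends its equations in these proportions. Guessing the proportions directly costs about $\log w$ bits per block. If an equation may touch *two* blocks, Walker's alias method [Wa] shows that two guessed bits per block suffice.

## 2. Standard tools

**(T1) Chernoff bounds.** Let $Y$ be a sum of independent variables in $[0,s]$. Then
$$\Pr[Y\ge a]\le(e\,\mathbb EY/a)^{a/s},\qquad \Pr[Y\le0.8\,\mathbb EY]\le e^{-\mathbb EY/(50s)}.$$
If $s=1$ and $a\ge6\,\mathbb EY$, the first bound is at most $2^{-a}$.

**(T2) Read-$\Delta$ families [GLSS].** Suppose $N$ indicators are functions of independent variables, and each variable affects at most $\Delta$ of them. Their sum exceeds its mean by $aN$ or more with probability at most $e^{-2a^2N/\Delta}$. The same bound holds for the lower tail.

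**(T3) The satisfiability coding lemma [PPZ].** A coordinate is *critical* for a solution if flipping it gives a non-solution. For a $w$-CNF, at most a $2^{-j/w}$ fraction of all assignments are solutions with at least $j$ critical coordinates.

**(T4) Harris's inequality [Ha].** Under a product measure, conditioning on an increasing event cannot raise the probability of a decreasing event.

**(T5) Two elementary facts.** For real $0<h\le N$, we have $\sum_{j\le h}\binom Nj\le(eN/h)^h$. The mean of a nonnegative function of a uniform $d$-subset of $[n]$ is at most $n+1$ times its mean when elements are chosen independently with probability $d/n$.

## 3. Two-block hashing

### 3.1 Small cells suffice

For a matrix $A$ over $\mathbb F_2$ and $x\in S$, let $Z_A(x)=|\{y\in S:Ay=Ax\}|$.

For an integer $B$, an *$(m,\eta,B)$-scheme* is a random list of $K\le B$ matrices $A_1,\dots,A_K$. Each has at most $m+\log B$ rows, all of weight at most $w$. We require that for every nonempty $S$ with $|S|\le2^m$,
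$$\Pr\big[\min_iZ_{A_i}(x)>B\big]\le\eta,$$
where the probability is over the list and a uniform $x\in S$. All our schemes can be generated in time $\operatorname{poly}(B,n)$.

**Lemma 5.** Let $\eta=\varepsilon^2/(200n)$. Suppose we have $(m,\eta,B)$-schemes for all $m$ with $\max\{1,\log|S|\}\le m\le n$. Then counting and sampling as in Theorem 1(a) take $\operatorname{poly}(B,n,1/\varepsilon)$ time and queries.

*Proof.* Suppose first that we know $|S|\le2^m$. Draw the list and pad every matrix with zero rows to $M=m+\lfloor\log B\rfloor$ rows. Let $S'$ consist of those $x\in S$ with $Z_{A_i}(x)\le B$ for some $i$. Following Karp and Luby [KL], assign each such $x$ to the first such $i$. By Markov's inequality, $|S\setminus S'|\le\varepsilon|S|/16$ except with probability $\varepsilon/(12n)$.

A *trial* picks $i\in[K]$, $v\in\mathbb F_2^M$ and $j\in[B]$ uniformly. It outputs the $j$th element $x$ of $\{y\in S:A_iy=v\}$, provided that this element exists and is assigned to $i$. This takes $O(nB^2)$ queries.

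Each element of $S'$ is output with probability exactly $1/(K2^MB)$. So $K2^MB$ times the indicator of success has mean $|S'|$ and variance at most $B^34^m$. By Chebyshev's inequality, $\operatorname{poly}(B,n,1/\varepsilon)$ trials estimate $|S|$ with additive error $\varepsilon2^m/8$, with total failure probability at most $\varepsilon/(6n)$.

Now run this procedure for $m=n,n-1,\dots,1$, stopping when the estimate is at least $\frac38 2^m$. Assume all estimates are accurate.

- If we continue, then $|S|<2^{m-1}$, so the next round is valid. If we pass $m=1$, then $S$ is empty.
- If we stop, then $|S|\ge2^m/4$, so the relative error is at most $\varepsilon$.

In the last round, repeating trials until one succeeds gives a uniform element of $S'$. We cut off after polynomially many trials. ∎

### 3.2 A collision bound

For $x\in S$ define weights
$$\phi_x(j)=-\log\Pr_{y\in S}[\,y_j=x_j\mid y_1=x_1,\dots,y_{j-1}=x_{j-1}\,],$$
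and put $\phi_x(U)=\sum_{j\in U}\phi_x(j)$. The weights are nonnegative and sum to $\log|S|$. Let $N_x(U)$ count the elements of $S$ that agree with $x$ outside $U$.

**Lemma 6.** For every $U\subseteq[n]$, $\ \mathbb E_{x\in S}\big[N_x(U)2^{-\phi_x(U)}\big]\le1$.

*Proof.* Partition $S$ into classes $F$ according to the values outside $U$. For a fixed class, generate a string from left to right. Outside $U$, copy the values of the class. Inside $U$, use the conditional distribution in $S$ given the prefix, or any rule if the prefix does not occur in $S$.

This process generates $x\in F$ with probability $2^{-\phi_x(U)}$. Hence $\sum_{x\in F}2^{-\phi_x(U)}\le1$, and the expectation is at most $\sum_F|F|/|S|=1$. ∎

Fix positive integers $b$ and $\ell$. A *layout* is a sequence of sets $V_1,\dots,V_b\subseteq[n]$, called *groups*. Its random matrix has, for each $g$, $\ell$ independent rows chosen uniformly among the vectors supported in $V_g$. For $I\subseteq[b]$ put
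$$U(I)=[n]\setminus\bigcup_{g\notin I}V_g,\qquad f_x(I)=\phi_x(U(I))-\ell|I|.$$

Say that the weights of $x$ can be *routed* if each coordinate can split its weight among the groups containing it so that every group receives at most $\ell$. In that case $f_x(I)\le0$ for all $I$, because all the weight of $U(I)$ goes to groups in $I$.

The next lemma uses the union bound familiar from Slepian–Wolf coding [SW].

**Lemma 7.** Fix $K$ layouts, with random matrices $A_1,\dots,A_K$, and positive numbers $(\omega_I)_{I\subseteq[b]}$. Call $x$ *served* if some layout $i(x)$ satisfies $2^{f_x(I)}\le\omega_I$ for all $I$. Then
$$\mathbb E\big[\mathbf 1_{x\text{ served}}\;Z_{A_{i(x)}}(x)\big]\le K\sum_I\omega_I,$$
where the expectation is over the matrices and a uniform $x\in S$.

*Proof.* Fix a layout and $x,y\in S$. Let $I$ be the set of groups on which $x$ and $y$ differ. Then $\Pr[Ax=Ay]=2^{-\ell|I|}$, and $y$ agrees with $x$ outside $U(I)$. Therefore
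$$\mathbb E_AZ_A(x)\le\sum_I2^{-\ell|I|}N_x(U(I))=\sum_I2^{f_x(I)}\,N_x(U(I))\,2^{-\phi_x(U(I))}.$$
For the layout $i(x)$, replace $2^{f_x(I)}$ by $\omega_I$. Bound the resulting expression by its sum over all $K$ layouts, and apply Lemma 6 to each term. ∎

### 3.3 The alias lemma

**Lemma 8.** There is a family of maps $a:[b]\to[b]$, efficiently indexed by $2b$-bit strings, with the following property. Given weights $\psi_1,\dots,\psi_b\ge0$ of total at most $b$, some $a$ in the family allows the weights to be split among $b$ bins of capacity $1$, with bin $g$ taking weight only from items $g$ and $a(g)$.

*Proof.* Increase the weights to total $b$. We run Walker's procedure, which keeps the average remaining weight of the unfinished items equal to $1$. Call an unfinished item *light* if its remaining weight is less than $1$, and *heavy* otherwise.

While there is a light item, let $g$ be the first light item and $h$ the first heavy item. A heavy item exists because the average is $1$. Set $a(g)=h$. Put all of $g$'s remaining weight in bin $g$, fill the rest of that bin from $h$, and declare $g$ finished.

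When no light item remains, every unfinished item $g$ has weight exactly $1$. Set $a(g)=g$ for these items.

The map $a$ is determined by which items are light at the start and, for each of at most $b$ steps, whether $h$ becomes light. This is at most $2b$ bits. Strings that describe no valid run index the identity map. ∎

**Proof of Theorem 1(a).** Partition $[n]$ into $b=O(n/w)$ blocks $P_1,\dots,P_b$ of size at most $w/2$. For each of the $4^b$ indexed maps $a$, take the layout
$$V_g=P_g\cup P_{a(g)}.$$
Suppose $|S|\le2^{b\ell}$. Applying Lemma 8 to $\psi_g=\phi_x(P_g)/\ell$ shows that the weights of every $x\in S$ can be routed in some layout. Lemma 7 with $\omega_I=1$ gives
$$\mathbb E\,Z_{A_{i(x)}}(x)\le8^b.\tag{1}$$
Take $\ell=\lceil m/b\rceil$, so that there are at most $m+b$ rows. By Markov's inequality we have an $(m,\eta,\lceil8^b/\eta\rceil)$-scheme. Lemma 5 finishes the proof. ∎

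### 3.4 Proof of Theorem 2

Use the same blocks. The system is built in two stages.

*Stage 1: reach a small cell.* Choose $\ell\in[n]$ uniformly, one of the $4^b$ layouts uniformly, its random matrix $A$, and a uniform vector $v$. Impose $Ax=v$.

With probability $1/n$, $\ell$ is the least positive integer with $|S|\le2^{b\ell}$, and then $|S|\ge2^{b\ell-b}$. Condition on this, and put $B=2\cdot8^b$. By (1), a uniform $x\in S$ has $Z_A(x)\le B$ with probability at least $4^{-b}/2$. So the probability that between $1$ and $B$ elements survive is
$$2^{-b\ell}\sum_{x\in S}\mathbb E\left[\frac{\mathbf 1_{Z_A(x)\le B}}{Z_A(x)}\right]\ge\frac{2^{-b}4^{-b}}{2B}=2^{-O(b)}.$$

*Stage 2: isolate within the cell.* For each block independently, choose $h\in[n+1]$, giving each value probability at least $2^{-h}$. Impose $h$ uniformly random affine equations on that block.

We reveal the blocks one at a time. We claim that if $s\ge1$ elements survive, and they agree outside the $j$ unrevealed blocks, then exactly one survives to the end with probability at least $128^{-j}/s$. This is clear for $j=0$.

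For the induction step, suppose the survivors take $k$ values on the next block. With probability at least $1/(4k)$ we choose $h=\lceil\log k\rceil+1$. By pairwise independence, each value is then the only surviving value with probability at least
$$2^{-h}(1-k2^{-h})\ge\frac1{8k}.$$
At least $k/2$ values are each taken by at most $2s/k$ survivors. So the success probability is at least
$$\frac1{4k}\cdot\frac1{16}\cdot\frac{128^{-(j-1)}k}{2s}=\frac{128^{-j}}s.$$
The two stages together succeed with probability at least $2^{-O(b)}/n$.

*Optimality.* A limitation of this type is due to [CIKP]; here is a short derivation. Let $S$ be a random subcube of dimension $d=\lfloor n/(14w)\rfloor$. If a $w$-CNF has exactly one solution in $S$, its restriction to $S$ has decision-tree depth $d$. The switching lemma, in the form given in [Be], bounds the probability of depth at least $j$ by $(7wd/n)^j$. For $j=d$ this is at most $2^{-d}$. Averaging over any distribution on CNFs yields a fixed $S$ with the same bound. ∎

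**A further consequence.** Apply two-block hashing to the ordered $k$-cliques of an $N$-vertex graph, with one block for each vertex of the clique. Every equation involves at most two vertices, so it can be enforced by deleting edges or vertices from the usual $k$-partite graph. Approximate clique counting therefore reduces to $2^{O(k)}\operatorname{poly}(\log N/\varepsilon)$ clique-detection calls on at most $kN$ vertices. The general reduction of [DLM] has overhead $k^{O(k)}\log^{O(k)}N$. They show that $\log^{\Omega(k)}N$ is necessary for black-box reductions that only delete vertices.

## 4. Proof of Theorem 3(a)

Put $t=wr/n$.

**Proposition 9.** For $1\le m\le n$ and $0<\eta<1$, there is an $(m,\eta,B)$-scheme with
$$\log B=O\big((n/w)e^{-\Omega(t)}+\log(2n/\eta)\big).$$

This implies Theorem 3(a). Since $r$ increases with $m$, the bound at $m$ also holds in all earlier rounds of Lemma 5. We run plain enumeration of $S$ in parallel. It takes $O(n2^m)$ queries, which gives the stated bound when $m\le n/w$, because then $t\le1$.

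Let $t_0$ be a sufficiently large constant. If $t\le t_0$, the scheme of Section 3 proves the proposition. So assume $t>t_0$. As $n/w=r/t$, it suffices to achieve
$$\log B=O\big(re^{-\Omega(t)}+\log(2n/\eta)\big).\tag{2}$$
We will use $n=rL2^{L-1}\le r4^L$.

### 4.1 The case $t\ge L$

Here a single matrix and a collision calculation like that of [BG] suffice. Take $m$ independent rows, each a sum of $w$ independent vectors. Each vector is zero with probability $1/2$ and otherwise a uniform unit vector. Two points at distance $j$ collide with probability
$$\Big(\frac{1+(1-j/n)^w}2\Big)^m\le\Big(\frac{1+e^{-wj/n}}2\Big)^m.$$

Elements of $S$ at distance more than $r/100$ from $x$ contribute at most
$$(1+e^{-t/100})^m\le\exp(rte^{-t/100})$$
to $\mathbb EZ_A(x)$.

By (T5), the number of remaining points is at most $(100e\,4^L)^{r/100}\le e^{m/3}$. Since $(1+e^{-z})/2\le e^{-\min\{z,1\}/3}$ for $z\ge0$, such a point at distance $j$ contributes at most $e^{-m/3}+e^{-jtL/3}$. Together they contribute at most
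$$1+(1+e^{-tL/3})^n\le1+\exp(re^{-t/6}).$$
Markov's inequality gives (2).

### 4.2 The case $t_0<t<L$

We take a random layout and repair a few of its groups with the alias lemma. We may assume that $r$ exceeds a large constant times $\log(2n/\eta)$, since otherwise Section 3 already gives (2). Set
$$\ell=\lceil1200L\rceil,\quad b=\lceil m/\ell\rceil,\quad\tau=\frac{bw}{16n},\quad k=\Big\lceil be^{-\tau/4}+\frac2\tau\ln\frac6\eta\Big\rceil.$$
Then $r/2400\le b\le r/600$. Hence $\tau=\Theta(t)$ is large and $\tau\le L/9600$. Our assumptions also give $\tau k\le b$, and in particular $3k\le b$.

**The random layout.** Start with a partition of $[n]$ into $b$ groups of size at most $2n/b\le w/8$. Add each coordinate to each group independently with probability $1-e^{-\tau/b}$. Finally, condition on every group having size at most $w/2$. This can be sampled by rejection, one group at a time.

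A group gains at most $w/16$ coordinates in expectation. By (T1), it is too large with probability at most $2^{-3w/8}\le2^{-6\tau}$. So the conditioning event has probability at least $(1-2^{-6\tau})^b\ge e^{-k}$.

Write $\|I\|=\min\{|I|,b-|I|\}$.

**Claim.** With probability at least $1-\eta/2$ over $x$ and the layout,
$$f_x(I)\le-\ell\|I\|/4\quad\text{whenever }\|I\|\ge k.\tag{3}$$

*Proof.* We first ignore the conditioning. Let $H$ be the sum of the weights $\phi_x(j)$ that exceed $6L$. Given a prefix of $x$, at most one value of the next bit has probability $q<2^{-6L}$. That value multiplies $2^{H/2}$ by $q^{-1/2}$. Hence
$$\mathbb E\,2^{H/2}\le(1+2^{-3L})^n\le\exp(r2^{-L})\le e^k.$$
So $H\le\ell k/4$ except with probability $e^k2^{-\ell k/8}\le e^{-\tau k}$.

Fix $x$ and discard the weights exceeding $6L$. For the analysis only, add dummy coordinates of weight at most $6L$ to bring the total to $b\ell$. Add them to groups by the same random rule.

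Let $|I|=i$ and $j=b-i$. Let $Y_I$ be the weight of the coordinates that were not randomly added to any group outside $I$. Each coordinate is counted independently with probability $e^{-\tau j/b}$, and $\phi_x(U(I))\le H+Y_I$. So it suffices to show that $Y_I\le\ell i-\ell\|I\|/2$.

- Suppose $k\le i\le b/2$. Then $\mathbb EY_I\le b\ell e^{-\tau/2}$, and (T1) gives
$$\Pr[Y_I>\ell i/2]\le(2e\cdot e^{-\tau/4})^{100i}\le e^{-2\tau i}.$$
- Suppose $k\le j<b/2$. The mean of $b\ell-Y_I$ is $b\ell(1-e^{-\tau j/b})$. This is at least $\frac{15}8\ell j$ and also at least $\frac12\ell\min\{\tau j,b\}$. So (T1) gives
$$\Pr[b\ell-Y_I<\tfrac32\ell j]\le e^{-2\min\{\tau j,b\}}.$$

For $h\ge k$, at most $2(eb/k)^h\le2e^{\tau h/2}$ sets have $\|I\|=h$. There are $2^b$ sets in all. The total failure probability is therefore at most
$$e^{-\tau k}+\sum_{h\ge k}2e^{-3\tau h/2}+2^be^{-2b}\le3e^{-\tau k}.$$
After conditioning it is at most $3e^{-(\tau-1)k}\le\eta/2$. ∎

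**Finding the groups to repair.** Assume (3) and write $f=f_x$. We have $f(\emptyset)=0$ and $f([b])\le0$. Since $U(I\cap J)=U(I)\cap U(J)$ and $U(I\cup J)\supseteq U(I)\cup U(J)$,
$$f(I\cup J)+f(I\cap J)\ge f(I)+f(J).\tag{4}$$

Call $I$ *overloaded* if $f(I)>0$. By (3), an overloaded set is either *small* ($|I|<k$) or *large* ($|I|>b-k$). Let $I_1$ be a largest small overloaded set, or $\emptyset$ if there is none. Let $I_2$ be a smallest large overloaded set, or $[b]$ if there is none.

Every small overloaded $I$ meets $I_1$. Otherwise, by (4), $I\cup I_1$ would be overloaded. Its size is below $2k\le b-k$, so it would be small, contradicting the choice of $I_1$. In the same way, no large overloaded $I$ has $I\cup I_2=[b]$, since $I\cap I_2$ would be a smaller large overloaded set.

Choose a set $R\supseteq I_1\cup([b]\setminus I_2)$ of size exactly $2k$. By the last paragraph and the size of $R$, *no overloaded set contains $R$ or is disjoint from $R$*.

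**The repair.** Merge the groups in $R$ into one group of capacity $2k\ell$. The property just proved is exactly Hall's condition for the merged layout. By max-flow min-cut, the weights of $x$ can be routed in it.

Split $\bigcup_{g\in R}V_g$, by a fixed rule, into $2k$ blocks of size at most $w/2$. Apply Lemma 8 to the weight these blocks send to the merged group, in units of $\ell$. This replaces the groups in $R$ by $2k$ groups of size at most $w$, and the weights of $x$ can be routed in the resulting layout.

Let $f'$ be the function $f_x$ of the new layout. Then $f'\le0$. Groups outside $R$ are unchanged, so also $f'(I)\le f(I\cup R)+2k\ell$. For $\|I\|\ge20k$, (3) now gives
$$f'(I)\le-\ell(\|I\|-10k)/4\le-\ell\|I\|/8.$$
Thus $2^{f'(I)}\le\omega_I:=e^{\tau(20k-\|I\|)}$ for every $I$, and
$$\sum_I\omega_I\le2e^{20\tau k}(1+e^{-\tau})^b=e^{O(\tau k)}.$$

**The scheme.** Draw the random layout, and list its modifications for every set $R$ of size $2k$ and every alias map. This list does not depend on $x$ or $S$. It has $\binom b{2k}4^{2k}=e^{O(\tau k)}$ layouts, each with $b\ell=m+O(\log 2n)$ rows.

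Every $x$ satisfying (3) is served. Lemma 7 and Markov's inequality give a scheme with $\log B=O(\tau k+\log(2n/\eta))$. This is (2), and Proposition 9 follows. ∎

## 5. Lower bounds

We hide a structured set $T$ behind a smaller random set. Large queries meet the random set, so they reveal nothing about $T$. Small queries built from short constraints almost never meet $T$.

Write $\mu(C)=|C|/2^n$. Call a random set $T$ of size $2^d$ *$D$-evasive* if every allowed query $C$ with $\mu(C)\le2^{D-d}$ satisfies
$$\Pr[T\cap C\ne\emptyset]=O(n2^{-D}).$$
We may assume throughout that $D$ exceeds a large constant, since otherwise the claimed bounds are trivial. In our applications $D\le d/8$.

**Lemma 10.** Let $T$ be $D$-evasive and $1\le g\le D/2$. Independently of $T$, let $S_0$ contain each point independently with probability $q=2^{d-g-n}$. For a small constant $c$, an algorithm making $Q\le c2^{D/4}/n$ queries behaves identically on $S_0$ and $S_0\cup T$ with probability at least $0.98$.

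*Proof.* Fix the algorithm's coins and run it on $S_0$. Let $W$ be the union of the queries answered "no" so far. Given the transcript, $S_0$ has the product distribution outside $W$, conditioned on meeting each query answered "yes". This condition is increasing. By (T4), the next query $C$ is answered "no" with probability at most $(1-q)^{|C\setminus W|}$.

So with probability at least $0.99$, every "no" adds at most $\ln(100Q)/q$ points to $W$. In that case every query answered "no" has
$$\mu(C)\le Q\ln(100Q)\,2^{g-d}\le2^{D-d}.$$
These queries are independent of $T$. So $T$ meets one of them with probability $O(Qn2^{-D})\le0.01$. If it meets none, the two runs are identical. ∎

### 5.1 Subcubes evade narrow CNFs

**Lemma 11.** Let $p=d/n\le1/2$, $pw\ge1$ and $\beta=(1-p)^w$. A random subcube of dimension $d$ is $D$-evasive for $w$-CNF queries, with $D=\Omega(\beta^6n/w)$.

*Proof.* Choose a uniform point $z$ and a uniform $d$-set $U$. Let $T$ consist of the points that agree with $z$ outside $U$. Fix a $w$-CNF $C$ with $\mu(C)\le2^{D-d}$. Given $U$, a fixed point lies in $T$ with probability $2^{d-n}$, and $|C|2^{d-n}\le2^D$. Put
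$$\gamma=c_0\beta^4,\qquad h=6\gamma d,$$
where $c_0$ is a small constant.

If $T$ meets $C$, take $y\in T\cap C$ closest to $z$. We bound the probabilities of three cases.

*Case 1: $y$ has fewer than $n/2$ critical coordinates.* By its choice, $y$ agrees with $z$ on every noncritical coordinate in $U$. A union bound over $y\in C$, with (T5), bounds the probability of this case by
$$2^D(n+1)(1-p/2)^{n/2}\le2^D(n+1)e^{-d/4}.$$

For every other $y\in C$ and each of its critical coordinates $i$, fix a clause that is falsified by flipping $i$. Let $E_i\ni i$ be the variable set of that clause. Let $X$ be the set of variables lying in more than $w/\gamma$ of the sets $E_i$, so that $|X|\le\gamma n$. These objects depend only on $y$.

Call $U$ *good for $y$* if $|U\cap X|\le h$ and at least $\beta n/4$ indices $i$ satisfy $E_i\cap U\subseteq X$.

*Case 2: $U$ is not good for $y$.* Fix $y$, and first let $U$ contain each coordinate independently with probability $p$. The first requirement fails with probability at most $2^{-h}$, by (T1). The events $E_i\cap U\subseteq X$ number at least $n/2$, each has probability at least $\beta$, and they form a read-$(w/\gamma)$ family. By (T2), (T5) and a union bound over $y$, this case has probability at most
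$$2^D(n+1)\big(2^{-h}+e^{-\beta^2\gamma n/(4w)}\big).$$

*Case 3: $U$ is good for $y$.* Fix $U$, and let $Y=U\cap X$. Delete all clauses containing a variable of $U\setminus Y$, and substitute the values $y_Y$. The result is a $w$-CNF on the variables outside $U$. The restriction of $z$ satisfies it and has at least $\beta n/4-h\ge\beta n/8$ critical coordinates.

This CNF is determined by the pair $(Y,y_Y)$. By (T5), the number of such pairs is at most
$$(2ed/h)^h\le2^{7\sqrt\gamma\,d}\le2^{\beta n/(16w)}.$$
The last step uses $d=(pw)n/w\le n/(\beta w)$ and the choice of $c_0$. By (T3), this case has probability at most $2^{\beta n/(16w)}2^{-\beta n/(8w)}$.

Since $d\ge n/w$, the three bounds sum to at most $O(n)\,2^De^{-\Omega(\beta^6n/w)}$. Take $D$ to be a small enough constant times $\beta^6n/w$. ∎

**Proof of Theorem 1(b).** Increasing $w$ only helps the algorithm, so assume $w\ge3$. Take $d=\lceil n/w\rceil$. Then $1\le pw\le2$ and $\beta\ge4^{-pw}$, so $D=\Omega(n/w)$.

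Apply Lemma 10 with $g=D/2$. With probability at least $0.99$ we have $|S_0|\le100\cdot2^{d-D/2}$, whereas $|S_0\cup T|\ge2^d$. No estimate is within a factor $2^{D/5}$ of both sizes. A correct algorithm, run with the same coins on both sets, is right on both with probability at least $1/3$. So it must make more than $c2^{D/4}/n$ queries. ∎

**Proof of Theorem 3(c).** Take $d=m-1$ and replace $w$ by $\max\{w,\lceil n/d\rceil\}$. In terms of the original $w$, Lemma 11 gives $D=\Omega(\Lambda e^{-O(wm/n)})$.

Apply Lemma 10 with $g=1$. By Chebyshev's inequality, $2^{m-3}\le|S_0|\le3\cdot2^{m-3}$ with probability at least $0.99$. Then $S_0$ and $S_0\cup T$ both satisfy the promise, and their sizes differ by a factor of at least $4/3$. No estimate is within $1\pm\frac1{10}$ of both, and we conclude as before. ∎

### 5.2 A sharper construction for XORs

To replace $m$ by $r$ in the exponent, we use a set $T$ of smaller diameter. The random shift and the split of the variables by degree follow the extractor lower bound of Bogdanov and Guo [BG], who credit the shift to Viola.

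**Proof of Theorem 3(b).** Put $d=m-1$. Replace $w$ by $\max\{w,\lceil n/d\rceil\}$. Afterwards $n/w=\Omega(\Lambda)$, and $wr/n$ has grown by at most a constant. Set
$$s=\min\Big\{d,\ \Big\lceil\max\Big(\frac{4d}{\log(n/d)},\frac nw\Big)\Big\rceil\Big\},\qquad p=\frac sn,\qquad\beta=(1-2p)^w.$$
Then $p\le1/4$ and $1\le pw=O(1+wr/n)$, so $\beta\ge e^{-O(1+wr/n)}$. By the argument for Theorem 3(c), it suffices to construct a $D$-evasive set with $D=\Omega(\beta^6n/w)$.

*The set.* Write $d=d_1+\dots+d_s$ with the parts as equal as possible. We check that $\sum_i2^{d_i}\le n$. If $s=d$, the sum is $2d$. Otherwise it is at most $2d(n/d)^{1/4}\le n$.

Choose uniformly random disjoint sets $P_i\subseteq[n]$ of sizes $2^{d_i}$. Let $E$ consist of the $2^d$ vectors with exactly one $1$ in each $P_i$ and zeros elsewhere. Let $T=z+E$ for an independent uniform $z$. Over the choice of the $P_i$, a uniform $u\in E$ is a uniform vector of weight $s$.

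*The query.* Fix a nonempty allowed query $C$ with $\mu(C)\le2^{D-d}$. Its equations have rank at least $d-D$, and at most $m/2$ of them are long. So they include a system $Ay=v$ of $N=\lceil d/4\rceil$ linearly independent equations of width at most $w$.

Put $\gamma=c_0\beta^4$ for a small constant $c_0$, and $h=6\gamma s$. Let $X$ be the set of variables occurring in more than $\Delta=Nw/(\gamma n)$ rows of $A$. Then $|X|\le\gamma n$. Write $u=u_X+u_{\bar X}$ for the parts of $u$ inside and outside $X$. Call $u$ *good* if their Hamming weights satisfy
$$|u_X|\le h\qquad\text{and}\qquad|Au_{\bar X}|\le(1/2-\beta/4)N,$$
and *bad* otherwise.

*Bad vectors.* If $u$ has independent Bernoulli($p$) entries, each entry of $Au_{\bar X}$ equals $1$ with probability at most $(1-\beta)/2$. These entries form a read-$\Delta$ family. By (T1), (T2) and (T5), the expected fraction of bad vectors in $E$ is at most
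$$\delta:=(n+1)\big(2^{-h}+e^{-\beta^2\gamma n/(8w)}\big).$$
For each fixed $u$, we have $\Pr_z[z+u\in C]\le2^{D-d}$. So some bad $u\in E$ has $z+u\in C$ with probability at most $2^D\delta$.

*Good vectors.* Fix $E$. If a good $u$ has $z+u\in C$, then $Az+v$ is within distance $(1/2-\beta/4)N$ of $Au_X$. The number of possible vectors $u_X$ is at most
$$\sum_{j\le h}\binom sj2^{j\lceil d/s\rceil}\le(es/h)^h\,2^{2hd/s}\le2^{20\sqrt\gamma\,d}.$$
The rows of $A$ are independent, so $Az+v$ is uniform in $\mathbb F_2^N$. By (T2) with $\Delta=1$, some good $u$ has $z+u\in C$ with probability at most
$$2^{20\sqrt\gamma\,d}\,e^{-\beta^2N/8}\le e^{-\beta^2d/64}.$$

Since $d\ge s\ge n/w$, the two bounds sum to at most $O(n)\,2^De^{-\Omega(\beta^6n/w)}$. Taking $D$ to be a small enough constant times $\beta^6n/w$ completes the proof. ∎

## 6. Scope

The lower bounds concern black-box algorithms. They do not restrict methods that inspect the formula, for example to find a small independent support.

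They also concern constraints on the original variables. A $w$-CNF query with $a$ auxiliary variables is a union of $2^a$ ordinary queries, so with auxiliary variables Theorem 1(b) gives $a+\log Q\ge\Omega(n/w)-O(\log n)$.

All results are unconditional. They are independent of the recently announced subexponential algorithms for fixed-width SAT discussed in [KPSXZ]. The constants have not been optimized for practical use. It remains open whether the sharper bound of Theorem 3(b) also holds for CNF queries when $m=o(n)$.

## References

- [AD] M. Asteris, A. Dimakis. LDPC codes for discrete integration. Technical report, UT Austin, 2016.
- [AT] D. Achlioptas, P. Theodoropoulos. Probabilistic model counting with short XORs. SAT 2017.
- [Be] P. Beame. A switching lemma primer. Technical report, University of Washington, 1994.
- [BG] A. Bogdanov, S. Guo. Sparse extractor families for all the entropy. ITCS 2013. arXiv:1207.6260.
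- [CIKP] C. Calabro, R. Impagliazzo, V. Kabanets, R. Paturi. The complexity of Unique $k$-SAT: an isolation lemma for $k$-CNFs. CCC 2003; JCSS 74, 2008.
- [DL] H. Dell, J. Lapinskas. Fine-grained reductions from approximate counting to decision. STOC 2018. arXiv:1707.04609.
- [DLM] H. Dell, J. Lapinskas, K. Meeks. Nearly optimal independence oracle algorithms for edge estimation in hypergraphs. ICALP 2024. arXiv:2211.03874.
- [GHSS] C. Gomes, J. Hoffmann, A. Sabharwal, B. Selman. Short XORs for model counting: from theory to practice. SAT 2007.
- [GLSS] D. Gavinsky, S. Lovett, M. Saks, S. Srinivasan. A tail bound for read-$k$ families of functions. Random Structures & Algorithms 47, 2015.
- [Ha] T. E. Harris. A lower bound for the critical probability in a certain percolation process. Proc. Cambridge Philos. Soc. 56, 1960.
- [KL] R. Karp, M. Luby. Monte-Carlo algorithms for enumeration and reliability problems. FOCS 1983.
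- [KPSXZ] M. Kundu, F. Panolan, S. Saurabh, J. Xue, M. Zehavi. After ETH: foundations of subexponential parameterized algorithms. arXiv:2612.03668.
- [MA] K. S. Meel ⓡ S. Akshay. Sparse hashing for scalable approximate model counting: theory and practice. LICS 2020. arXiv:2004.14692.
- [PPZ] R. Paturi, P. Pudlák, F. Zane. Satisfiability coding lemma. FOCS 1997.
- [St] L. Stockmeyer. The complexity of approximate counting. STOC 1983.
- [SW] D. Slepian, J. Wolf. Noiseless coding of correlated information sources. IEEE Trans. Inform. Theory 19, 1973.
- [VV] L. Valiant, V. Vazirani. NP is as easy as detecting unique solutions. Theoret. Comput. Sci. 47, 1986.
- [Wa] A. J. Walker. An efficient method for generating discrete random variables with general distributions. ACM Trans. Math. Software 3, 1977.
- [ZCSE] S. Zhao, S. Chaturapruek, A. Sabharwal, S. Ermon. Closing the gap between short and long XORs for model counting. AAAI 2016.
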